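\documentclass[draftcls,12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\lr}{\leq_r}
\newcommand{\qed}{\hfill$\blacksquare$}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\begin{document}

\title{Sharp Conditions for Threshold Policies in Bayesian Quickest Detection with Phase-Distributed Change Time and Variance Penalty}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Krishnamurthy proved that quickest detection with a phase-type change time and a variance penalty has an optimal threshold switching curve, provided the delay cost is large and the transition matrix is totally positive. We replace his cost assumptions by explicit conditions that are necessary and sufficient for this structure to hold in every totally positive model. Under these conditions the optimal policy is monotone in the likelihood ratio order of the change time, for arbitrary change time and observation distributions. The characterization is exact in the undiscounted case, for every discount factor up to $128/131$, and whenever the variance weight is at least the false alarm weight. In the remaining range we show that it can fail, and we find the true boundary asymptotically for small variance weight. Without a variance penalty, no condition on the costs is needed. Finally, a switching curve exists for every transition matrix if the variance weight is at most the delay cost, and without discounting this condition is also necessary.
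\end{abstract}

\section{Introduction}

In Bayesian quickest detection, the distribution of a sequence of observations changes at a random time $\tau^0$. A decision maker raises an alarm so as to balance delay against false alarms. If $\tau^0$ is geometric, it is optimal to stop when the posterior probability of change crosses a threshold \cite{Shi63}. If $\tau^0$ has a phase-type (PH) distribution, the belief state lies in a simplex $\Pi(X)$ with vertices $e_1,\ldots,e_X$, and the threshold becomes a surface.

Krishnamurthy \cite{Kri11} studied this problem with delay cost $d$, false alarm weight $\beta$, variance weight $\alpha$ and discount factor $\rho$. His main result \cite[Theorem 1]{Kri11} gives an optimal policy that is monotone on every line through $e_1$ or $e_X$, and hence a switching curve. It assumes that the observation kernel and the transition matrix $P$ are totally positive of order 2 (TP2), and that
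\begin{equation}\label{eq:old}
d\geq\rho(\alpha+\beta),\qquad \bigl(d-\rho(\alpha+\beta)\bigr)(1-P_{21})\geq\alpha-\beta .
\end{equation}
The first inequality excludes the case where one step of delay is cheap compared with a false alarm. For $\rho=1$ it makes immediate stopping optimal (Sec.~\ref{sec:disc}).

The lattice programming method behind this theorem is developed further in \cite{Kri15}. A different line of work proves that the stopping set is convex \cite{Lov87,BS06,Kri17}. It requires a linear stopping cost, that is $\alpha=0$, and does not give monotonicity towards $e_X$. Conditions weaker than supermodularity are studied for fully observed problems in \cite{Kri22}, and comparison results for the Wiener disorder problem in \cite{EV17}. We know of no earlier necessary and sufficient conditions for the present problem.

\subsection*{Main Results and Organization of Paper}

Sec.~\ref{sec:model} formulates the problem for an arbitrary distribution of $\tau^0$. The results are as follows.

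(i) {\em Monotone Policies}: Theorem~\ref{thm:main} in Sec.~\ref{sec:main} shows that if it is optimal to continue under one prior, then it is optimal to continue under every prior that is later in the likelihood ratio order. Its hypotheses are strictly weaker than those of \cite[Theorem 1]{Kri11}, and it gives monotonicity on the whole simplex. For $\alpha=0$ it holds for all $d,\beta,\rho$.

(ii) {\em Necessity}: Theorem~\ref{thm:conv} is a converse. Together the two theorems identify exactly the costs for which the conclusion of \cite[Theorem 1]{Kri11} holds in all TP2 models, unless
\begin{equation}\label{eq:gap}
\alpha<\beta\quad\text{and}\quad 0<(1-\rho)\beta<\tfrac{3}{128}\,\rho\alpha .
\end{equation}

(iii) {\em Small Variance Penalty}: Theorem~\ref{thm:small} in Sec.~\ref{sec:small} shows that the characterization does not extend to all of (\ref{eq:gap}), and that $3/128$ is the best constant. It also gives the true boundary to first order as $\alpha/\beta\to0$. We do not determine the exact boundary inside (\ref{eq:gap}).

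(iv) {\em Arbitrary Transition Matrices}: Theorem~\ref{thm:ray} in Sec.~\ref{sec:ray} gives a continuous switching curve for every PH-distribution when $\alpha\leq d$. For $\rho=1$ this condition is necessary.

The proofs do not use submodularity. They bound the cost of the optimal rule conditioned on a late change, and then sum by parts. Summing the continuation gains of an optimal rule by parts is an idea used by Quah and Strulovici \cite{QS13} to compare discount functions. Here the weights are likelihood ratios of priors, and the main work is to control the nonlinear stopping cost.

\section{Partially Observed Stochastic Control Formulation}\label{sec:model}

\subsection{Stopping-Time Model}

1. {\em Change Time}: The change time $\tau^0$ has distribution $\nu=(\nu_0,\nu_1,\ldots)$ on the non-negative integers. In a PH model, $\tau^0$ is the time at which a Markov chain $x_k$ on $\{1,\ldots,X\}$ first visits state 1. This state is absorbing and the others are transient. If $P$ is the transition matrix and $\pi\in\Pi(X)$ is the initial distribution, then
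\[
\nu^\pi_k=\sum_i\pi(i)N_{ik},\qquad N_{ik}=\P(\tau^0=k\mid x_0=i).
\]

2. {\em Observations}: Given $\tau^0$, the observations $y_1,y_2,\ldots$ are independent. The distribution of $y_k$ is $B_1$ if $k\geq\tau^0$ and $B_2$ otherwise. The pair $B_1,B_2$ is arbitrary. We write $B_{1y},B_{2y}$ for densities with respect to a common measure.

3. {\em Belief State}: Write $\nu=(p,\lambda)$, where $p=\nu_0$ and $\lambda$ is the distribution of $\tau^0$ given $\tau^0\geq1$. Put
\[
h=\lambda_1,\qquad q=\nu_0+\nu_1=p+(1-p)h .
\]
After one observation $y$, the posterior of $\max\{\tau^0-1,0\}$ is $\nu^+=(p^+,\lambda^+)$, where
\[
p^+=\frac{qB_{1y}}{qB_{1y}+(1-q)B_{2y}}
\]
and $\lambda^+$ is the distribution of $\tau^0-1$ given $\tau^0\geq2$. Note that $\lambda^+$ depends on neither $p$ nor $y$. Expectations over $y\sim B_1$, $y\sim B_2$ and $y\sim qB_1+(1-q)B_2$ are denoted $\E_1$, $\E_2$ and $\E_q$. Finally, $p_k=\P(\tau^0\leq k\mid y_1,\ldots,y_k)$.

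4. {\em Costs}: Let $\alpha,\beta\geq0$, $d>0$ and $\rho\in[0,1]$. As in \cite[Theorem 1]{Kri11}, continuing costs $dq$, and stopping costs
\[
g(p)=\alpha p(1-p)+\beta(1-p).
\]

\subsection{Quickest Detection Objective}

A stopping time $\tau$ of the observations has cost
\[
\E\Bigl\{\sum_{k=0}^{\tau-1}\rho^k d\,I(\tau^0\leq k+1)+\rho^\tau g(p_\tau)I(\tau<\infty)\Bigr\}.
\]
Let $V(\nu)$ and $C(\nu)$ be its infima over $\tau\geq0$ and $\tau\geq1$. Then
\[
V(\nu)=\min\{g(p),C(\nu)\},\qquad C(\nu)=dq+\rho\,\E_qV(\nu^+).
\]
For $\nu=\nu^\pi$ this is the Bellman equation of \cite{Kri11}. Define the gain from continuing,
\[
D(\nu)=g(p)-C(\nu),\qquad D(\pi)=D(\nu^\pi).
\]
Since the costs are non-negative, a stationary policy is optimal if and only if it stops (action 1) where $D<0$ and continues (action 2) where $D>0$ \cite[Chapter 3]{Ber}.

For non-negative vectors, the monotone likelihood ratio (MLR) relation $\nu\lr\tilde\nu$ means that $\nu_k\tilde\nu_l\geq\nu_l\tilde\nu_k$ for all $k<l$. It is a partial order on probability vectors.

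\begin{definition}
The parameters $(\alpha,\beta,d,\rho)$ are {\em monotone} if, for all $B_1,B_2,\nu,\tilde\nu$,
\begin{equation}\label{eq:mon}
\nu\lr\tilde\nu\ \text{ and }\ D(\nu)>0\quad\Longrightarrow\quad D(\tilde\nu)\geq0 .
\end{equation}
\end{definition}

\section{Quickest Detection with Variance Penalty: Monotone Policies}\label{sec:main}

\subsection{Main Result: Necessary and Sufficient Conditions}

The conditions involve two constants. The first is
\[
M=\max_{0\leq q\leq1}\Gamma(q),\qquad \Gamma(q)=\min\Bigl\{dq+\rho g(q),\ \frac{dq}{1-\rho}\Bigr\},
\]
where the second term is omitted if $\rho=1$. Note that $M\geq\Gamma(1)=d$. The second, defined for $d\leq\beta$, is the largest root $p_d\in[0,1)$ of the equation $g(p)=d$.

\begin{itemize}
\item[(C1)] $d\geq\max\{\alpha,\beta\}$.
\item[(C2)] $M\leq\beta$ and $\rho(\alpha+\beta)\leq\beta+\alpha p_d^2$.
\item[(C3)] $\rho(\alpha+\beta)\leq\beta$ and $\bar h\alpha+(1-\bar h)\rho(\alpha+\beta)\leq\beta$. Here $\bar h\in[0,1]$ is an upper bound on $h$, and in a PH model $\bar h=\max_{i\geq2}P_{i1}$.
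\item[(K)] Either $\beta\leq\alpha$, or $M\leq g(1/3)$, or
\begin{equation}\label{eq:K}
(1-\rho)\beta+\alpha p_d^2q^2\geq\frac{\rho\alpha q}{4(1-q)}\quad\text{for all }q\in[0,\tfrac12].
\end{equation}
\item[(T)] The matrix $N$ is TP2. This holds if $P$ is TP2 (Lemma~\ref{lem:tp2}).
\end{itemize}

\begin{theorem}[Switching Curve Optimal Policy]\label{thm:main}
If (C1) holds, or if (C2) and (K) hold, then the parameters are monotone. If (C3) holds, then (\ref{eq:mon}) holds for all $B_1,B_2$ and all $\nu,\tilde\nu$ with $\nu_1\leq\bar h(1-\nu_0)$ and $\tilde\nu_1\leq\bar h(1-\tilde\nu_0)$.

In each of these cases, every PH model satisfying (T) has an optimal policy $\mu^*$ that is MLR increasing on all of $\Pi(X)$. Its stopping set $\R_1$ and continuation set $\R_2$ have the following properties.\\
(i) The policy switches at most once on each line through $e_1$ or $e_X$. The set $\R_1$ is star-shaped about $e_1$, and $\R_2$ is empty or star-shaped about $e_X$. So both are connected.\\
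(ii) There is an $i^*$ such that $e_i\in\R_1$ if and only if $i\leq i^*$. \qed
\end{theorem}

\begin{theorem}[Converse]\label{thm:conv}
Suppose neither (C1) nor (C2) holds. Then there is a PH model with $X\leq4$, with TP2 transition and observation matrices, and a line through $e_1$ or $e_X$ on which no optimal policy is MLR increasing. \qed
\end{theorem}

\begin{corollary}[Exact Characterization]\label{cor:exact}
Suppose the parameters lie outside (\ref{eq:gap}). In particular, this is so if $\rho\leq128/131$, or $\rho=1$, or $\alpha\geq\beta$, or $\alpha=0$. Then the following are equivalent.\\
(a) The parameters are monotone.\\
(b) Every PH model with TP2 transition and observation kernels has an optimal policy that is MLR increasing on all lines through $e_1$ and $e_X$.\\
(c) (C1) or (C2) holds. \qed
\end{corollary}

The next corollary has no exceptional range.

\begin{corollary}[All Delay Costs]\label{cor:alld}
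Given $\alpha,\beta,\rho$, the parameters are monotone for every $d>0$ if and only if $\max\{\alpha,\rho(\alpha+\beta)\}\leq\beta$. In particular they are always monotone when $\alpha=0$. \qed
\end{corollary}

These results are proved in Appendices~\ref{app:main}--\ref{app:cor}.

\subsection{Discussion of Theorems \ref{thm:main} and \ref{thm:conv}}\label{sec:disc}

\subsubsection{Comparison with \cite{Kri11}}
The assumptions of \cite[Theorem 1]{Kri11} imply (T) and one of (C1), (C3). Indeed, if $P$ is TP2 then $\bar h=P_{21}$. Put $R=\rho(\alpha+\beta)$, so that $R\leq d$ by (\ref{eq:old}). If $d\geq\alpha$, then either (C1) holds, or $\alpha,R\leq d<\beta$ and (C3) holds. If $d<\alpha$, then (\ref{eq:old}) gives $\alpha-\beta\leq(\alpha-R)(1-\bar h)$. Hence $R\leq\bar h\alpha+(1-\bar h)R\leq\beta$, which is (C3). Unlike (\ref{eq:old}), conditions (C2) and (C3) allow arbitrarily small $d$.

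\subsubsection{The Undiscounted Case}
If $\rho=1$ and (C1) holds, then
\[
dq+\E_qg(p^+)\geq dq+\beta(1-q)\geq dp+\beta(1-p)\geq g(p).
\]
So the accumulated delay cost plus $g(p_k)$ is a submartingale, and it is optimal to stop at once. This applies in particular under (\ref{eq:old}). By Corollary~\ref{cor:exact}, the only other monotone parameters with $\rho=1$ are those with $\alpha=0$. For $\alpha>0$, Theorem~\ref{thm:ray} describes the structure that remains.

\subsubsection{The Classical Delay Cost}
The (C3) case of Theorem~\ref{thm:main} also holds if the delay cost $dq$ is replaced by $dp$ (Appendix~\ref{app:main}). Thus (\ref{eq:mon}) holds for Shiryaev's criterion $d\,\E(\tau-\tau^0)^++\beta\,\P(\tau<\tau^0)$, with arbitrary priors and no assumption on $d$ or $\beta$.

\subsection{Structure of the Proof of Theorem \ref{thm:main}}

Put
\[
a(z)=\alpha(1-z)^2,\qquad b(z)=\beta+\alpha z^2 .
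\]
Then
\begin{equation}\label{eq:score}
p\,a(z)+(1-p)\,b(z)=g(p)+\alpha(p-z)^2 .
\end{equation}
So stopping amounts to reporting an estimate $z$, and paying $a(z)$ if the change has occurred and $b(z)$ if it has not. This is the quadratic scoring rule \cite{Sav71}.

{\em Step 1}: An MLR later prior is a mixture of the tails $\{\tau^0\geq j\}$ of the current one. On such a tail, stopping costs $b(p)$. So it is enough to compare $b(p)$ with the cost $T_j$ of the optimal continuation rule given $\tau^0\geq j$ (Appendix~\ref{app:meta}).

{\em Step 2}: We bound $T_j$ by induction on the horizon (Appendix~\ref{app:main}). Under (C2) the bound is a nonlinear function of the value function. Condition (K) ensures that this bound survives averaging over the observations.

\section{Small Variance Penalty}\label{sec:small}

It is natural to conjecture that Corollary~\ref{cor:exact} holds for all parameters. This is false. Normalize $\beta=1$, and for $0<d<1$ define
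\[
\kappa^*(d)=\max\Bigl\{1-(1-d)^2,\ \max_{0\leq q\leq1/2}\Bigl[\frac{q}{4(1-q)}-(1-d)^2q^2\Bigr]\Bigr\}.
\]

\begin{theorem}[Critical Discount Rate]\label{thm:small}
Fix $\beta=1$, $d\in(0,1)$ and $\kappa>0$, and let $\rho=1-\kappa\alpha$.\\
(i) If $\kappa>\kappa^*(d)$, the parameters are monotone for all small $\alpha>0$.\\
(ii) If $\kappa<\kappa^*(d)$, then statement (b) of Corollary~\ref{cor:exact} fails for all small $\alpha>0$.\\
(iii) For every $\kappa<3/128$ there is a $d$ such that, for all small $\alpha>0$, (C2) holds but statement (b) fails. So the constant $3/128$ in (\ref{eq:gap}) cannot be lowered. \qed
\end{theorem}

The proof is in Appendix~\ref{app:small}. The two terms of $\kappa^*$ correspond to two different obstructions. The first occurs even with uninformative observations, while the second is caused by information.

\section{Switching Curve for Arbitrary Transition Matrices}\label{sec:ray}

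Write a belief as $\pi=pe_1+(1-p)\bar\pi$ with $\bar\pi(1)=0$.

\begin{theorem}\label{thm:ray}
(i) Suppose $\alpha\leq d$. For every PH model and all $B_1,B_2,\beta,\rho$, there is a continuous function $p^*(\bar\pi)\in[0,1)$ such that stopping is optimal if and only if $p\geq p^*(\bar\pi)$.\\
(ii) Suppose $\alpha>d$, and either $\rho=1$ or $d>\beta$. Then there is a model with a geometric change time in which the stopping set of every optimal policy is disconnected. \qed
\end{theorem}

The proof is in Appendix~\ref{app:ray}. For $\alpha=0$, the existence of the threshold in (i) already follows from convexity \cite{Lov87}.

\section{Numerical Examples}

{\bf Example 1}: Let $\alpha=\beta=1$, so that $g(p)=1-p^2$ and $p_d^2=1-d$. The second inequality of (C2) reads $d\leq2(1-\rho)$. For $d\leq1$ it implies $M\leq1$, by (\ref{eq:id}) below. So the parameters are monotone if and only if
\[
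d\geq1\quad\text{or}\quad d\leq2(1-\rho).
\]
For $\rho=0.9$, condition (\ref{eq:old}) requires $d\geq1.8$, whereas the exact range is $d\in(0,0.2]\cup[1,\infty)$.

To see the failure at $d=0.5$, take the model (\ref{eq:P}) with $B_1=B_2$ and $\epsilon\to0$. At $\pi=(0.7,0.3,0,0)$ we have $D=0.01$. At the MLR larger belief $0.8\pi+0.2e_4$ we have $D\to-0.0376$.

{\bf Example 2}: Let $\tau^0$ be geometric with an unknown rate, taking one of the values $1>h_2>\cdots>h_X>0$, where $X\geq3$. Thus $P_{i1}=h_i$ and $P_{ii}=1-h_i$ for $i\geq2$. This matrix is not TP2, since $P_{21}P_{32}<P_{22}P_{31}$. However, $N_{ik}=h_i(1-h_i)^{k-1}$ for $i\geq2$ and $k\geq1$, so (T) holds and Theorem~\ref{thm:main} applies.

\section{Conclusions}

Outside the range (\ref{eq:gap}), the switching curve structure of \cite[Theorem 1]{Kri11} holds in all TP2 models exactly when (C1) or (C2) holds. In that case the policy is monotone in the likelihood ratio order of the change time itself. The only parameters left undecided are those in (\ref{eq:gap}) that satisfy (C2) but not (K). Theorem~\ref{thm:small} settles them asymptotically for small variance weight, and the exact boundary there remains open.

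\appendix

\subsection{Stochastic Orders and Value Iteration}

The first lemma is a form of a classical result of Karlin \cite{Kar64}.

\begin{lemma}\label{lem:tp2}
If $P$ is TP2, then $N$ is TP2. If $N$ is TP2 and $\pi\lr\tilde\pi$, then $\nu^\pi\lr\nu^{\tilde\pi}$.
\end{lemma}

{\em Proof}: By the Cauchy--Binet formula, multiplication by a TP2 matrix preserves $\lr$. This gives the second claim. For the first, column $k$ of $N$ is $Q^ke_1$, where $Q=\mathrm{diag}(0,1,\ldots,1)P$ is TP2. For $k<l$ we have $e_1\lr Q^{l-k}e_1$, and hence $Q^ke_1\lr Q^le_1$. \qed

Define
\[
V_0=0,\quad C_n(\nu)=dq+\rho\,\E_qV_{n-1}(\nu^+),\quad V_n=\min\{g,C_n\},\quad D_n=g-C_n .
\]
These quantities describe the problem in which no cost is charged from time $n$ on. A {\em rule} consists of a stopping time $1\leq\tau\leq n$ and a reported estimate $z\in[0,1]$, both determined by the observations. Let $c_k$ be its expected cost given $\tau^0=k$. This number does not depend on $\nu$. By (\ref{eq:score}) and backward induction,
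\begin{equation}\label{eq:lin}
C_n(\nu)=\min_{\text{rules}}\sum_k\nu_kc_k,\qquad 0\leq c_k\leq nd+\alpha+\beta .
\end{equation}

\begin{lemma}\label{lem:vi}
The function $C_n$ is concave and Lipschitz in $\nu$. It is jointly continuous in $\nu$, the parameters and, for a finite alphabet, $B_1,B_2$. Also $C_n\leq C$ and $C_n\to C$. In a PH model, the convergence is uniform in $\pi,B_1,B_2$.
\end{lemma}

{\em Proof}: The first two claims follow from (\ref{eq:lin}), and $C_n\leq C$ is clear. Use an optimal rule for $C_n$ in the original problem. This gives $C-C_n\leq(\alpha+\beta)\rho^n\,\P(\tau=n)$, which settles the case $\rho<1$. If $\rho=1$, the delay cost is at least $dn/2$ on $\{\tau=n,\ \tau^0\leq n/2\}$, while $C_n\leq d+\alpha+\beta$. So
\[
\P(\tau=n)\leq\P(\tau^0>n/2)+\frac{2(d+\alpha+\beta)}{dn}\to0 .
\]
\qed

\subsection{Meta-Theorem: Tail Costs}\label{app:meta}

Fix $n\geq1$ and $\nu$. Consider the optimal rule for $C_n(\nu)$ that stops at ties and reports the posterior $p_\tau$, defined arbitrarily on null events. For this rule $c_0=c_1$. Call this common value $c$, and note that $c\geq d$.

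For $j\geq1$ with $\P(\tau^0\geq j)>0$, let $T_j=T_j^n(\nu)$ be the expected cost of the rule given $\tau^0\geq j$. The corresponding cost when stopping at time 0 is also allowed is
\[
S_j^n(\nu)=\begin{cases}b(p)&\text{if }D_n(\nu)\leq0,\\ T_j^n(\nu)&\text{if }D_n(\nu)>0,\end{cases}\qquad S_j^0=0 .
\]
Terms with zero weight are omitted below. Conditioning on $\tau^0$ gives
\begin{gather}
C_n=pc+(1-p)T_1=qc+(1-q)T_2,\qquad T_1=hc+(1-h)T_2,\label{eq:t1}\\
(1-p)\bigl(b(p)-T_1\bigr)=D_n+p\bigl(c-a(p)\bigr).\label{eq:t2}
\end{gather}
Given $\tau^0\geq j\geq2$, no delay is charged at time 0 and $y_1\sim B_2$. Hence
\begin{equation}\label{eq:t3}
T_j^n(\nu)=\rho\,\E_2S_{j-1}^{n-1}(\nu^+),\qquad j\geq2 .
\end{equation}

\begin{theorem}\label{thm:meta}
Let $\mathcal K$ be a convex set of distributions. Suppose that for all $n$, and all $\nu\in\mathcal K$ with $D_n(\nu)<0$,
\begin{equation}\label{eq:H}
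\P(\tau^0\geq j)\bigl(b(p)-T_j\bigr)\geq2D_n(\nu),\qquad j\geq1 .
\end{equation}
Then (\ref{eq:mon}) holds for $\nu,\tilde\nu\in\mathcal K$.
\end{theorem}

{\em Proof}: Suppose $\nu\lr\tilde\nu$ and $D(\nu)>0>D(\tilde\nu)$. By Lemma~\ref{lem:vi} the same inequalities hold for some $D_n$. Put $\nu^t=(1-t)\nu+t\tilde\nu$ and $\varphi(t)=D_n(\nu^t)$. Then $\varphi$ is Lipschitz. Let $t_0\in(0,1)$ be its last zero, so that $\varphi<0$ on $(t_0,1]$.

Fix $t\in(t_0,1)$. With $p$ and $c_k$ belonging to $\nu^t$, put $\gamma_0=a(p)-c_0$ and $\gamma_k=b(p)-c_k$ for $k\geq1$. Then $\sum_k\nu^t_k\gamma_k=\varphi(t)$. Together with (\ref{eq:H}) this gives
\[
\sum_{k\geq j}\nu^t_k\gamma_k\geq2\varphi(t)\quad\text{for all }j\geq0 .
\]
On the support of $\nu^t$, the ratio $\tilde\nu_k/\nu^t_k$ is nondecreasing and at most $1/t$. So it equals $\sum_{j\leq k}w_j$ for some $w_j\geq0$ with $\sum_jw_j\leq1/t$. Summation by parts gives $\sum_k\tilde\nu_k\gamma_k\geq2\varphi(t)/t$.

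Now apply the same rule to $\nu^{t+s}=\nu^t+\frac{s}{1-t}(\tilde\nu-\nu^t)$ for small $s>0$. By (\ref{eq:score}) and (\ref{eq:lin}),
\[
\varphi(t+s)\geq\sum_k\nu^{t+s}_k\gamma_k-\alpha s^2\geq\varphi(t)+\frac{2s\,\varphi(t)}{t(1-t)}-\alpha s^2 .
\]
Thus $\varphi'(t)\geq2\varphi(t)/(t(1-t))$ almost everywhere on $(t_0,1)$. Since $\varphi(t_0)=0$, Gronwall's inequality gives $\varphi\geq0$ on this interval, a contradiction. \qed

\subsection{Proof of Theorem \ref{thm:main}}\label{app:main}

We verify (\ref{eq:H}) in each of the three cases.

{\bf Case (C1).} Here $g\leq d\leq c$ and $a(p)\leq c$. We first show by induction on $n$ that $S_j^n\leq S_1^n$ for all $j$. By (\ref{eq:t3}), the claim for $n-1$ gives $T_j\leq T_2$ for $j\geq2$. If $D_n>0$, then $C_n<c$, so (\ref{eq:t1}) gives $T_2<c$ and hence $T_2\leq T_1$. If $D_n\leq0$, all $S^n_j$ are equal. This completes the induction.

Now let $D_n<0$. By (\ref{eq:t2}), $(1-p)(b(p)-T_1)\geq D_n$. By (\ref{eq:t1}),
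\[
(1-q)(T_2-T_1)=h(C_n-c)\leq h\bigl(C_n-g(p)\bigr)\leq-D_n .
\]
Hence $(1-q)(b(p)-T_2)\geq2D_n$. Since $T_j\leq T_2$ for $j\geq2$, (\ref{eq:H}) follows.

{\bf Case (C3).} Let $\mathcal K=\{\nu:\nu_1\leq\bar h(1-\nu_0)\}$. At any $\nu$ with $D_n>0$ we have $(1-p)T_1\leq g(p)\leq(1-p)(\alpha+\beta)$. So (\ref{eq:t3}) and induction give $S_j^n\leq\alpha+\beta$ for all $\nu,j,n$. Therefore
\[
T_j\leq\rho(\alpha+\beta)\leq\beta\leq b(p),\qquad j\geq2 .
\]
For $j=1$, if $c\geq a(p)$ then (\ref{eq:t2}) gives (\ref{eq:H}). Otherwise $c<\alpha$, and so
\[
T_1\leq h\alpha+(1-h)\rho(\alpha+\beta)\leq\beta .
\]
The last inequality holds because it is affine in $h$ and holds at $h=0$ and $h=\bar h$.

With delay cost $dp$, the only change is that $c_1=c_0-d$. Then (\ref{eq:t2}) holds with $c=c_0$, and $T_1\leq hc_0+(1-h)T_2$. The same proof applies.

{\bf Case (C2) and (K).} For $0\leq u\leq\beta$ let
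\[
z(u)=\max\{p\in[0,1]:g(p)\geq u\}.
\]
Then $z$ is continuous and decreasing, $g(z(u))=u$, and $p_d=z(d)$.

{\em Step 1: $C_n\leq M$.} By concavity of $g$ and induction, $C_n\leq dq+\rho\min\{g(q),M\}$. If $\Gamma(q)=dq+\rho g(q)$, this is at most $M$. Otherwise $dq=(1-\rho)\Gamma(q)\leq(1-\rho)M$, and again it is at most $M$.

{\em Step 2: A comparison function.} If $\beta\leq\alpha$ or $M\leq g(1/3)$, let $\bar b=b$. Otherwise let
\[
\bar b(p)=\begin{cases}\beta+\dfrac{\alpha p}{4(1-p)}&\text{if }p\leq1/2,\\ b(p)&\text{if }p\geq1/2 .\end{cases}
\]
In both cases $\bar b\geq b$, and $\bar b$ is nondecreasing and continuously differentiable. Put $\psi(u)=\bar b(z(u))$, which is nonincreasing. We claim that $u\psi(u)$ is concave on $[0,M]$.

Let $0<u<M$, $p=z(u)$ and $m=-g'(p)=\beta-\alpha+2\alpha p>0$. Where $\bar b=b$, differentiation gives
\[
(u\psi)''=\frac{2\alpha}{m^3}\bigl[(\beta-\alpha)g(p)-2pm^2\bigr].
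\]
This is non-positive if $\beta\leq\alpha$. If $\beta>\alpha$, we use $\bar b=b$ only for $p\geq1/3$, and then
\[
(\beta-\alpha)g(p)\leq\tfrac23(\beta-\alpha)(\beta+\tfrac\alpha3)\leq\tfrac23(\beta-\tfrac\alpha3)^2\leq2pm^2 .
\]
On the other branch, $u\psi=\beta u+\alpha p(\beta+\alpha p)/4$. So $(u\psi)'=\beta-\frac\alpha4(1+\alpha/m)$, which is nonincreasing in $u$. This proves the claim.

{\em Step 3: A one-step inequality.} Expanding and using $g(p_d)=d$ gives
\begin{equation}\label{eq:id}
g(p_dq)-dq-\rho g(q)=(1-q)\bigl[(1-\rho)\beta+\alpha(p_d^2-\rho)q\bigr].
\end{equation}
The bracket is affine in $q$. It is non-negative at $q=0$, and at $q=1$ by (C2). So $dq+\rho g(q)\leq g(p_dq)$ on $[0,1]$. Condition (C2) also gives
\begin{equation}\label{eq:id2}
b(p_dq)-\rho b(q)\geq(1-\rho)\beta(1-q^2)\geq0 .
\end{equation}
Together with (\ref{eq:K}) where $\bar b\neq b$, this yields $\rho\bar b(q)\leq b(p_dq)$.

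Now suppose $u,v\in[0,M]$ and $v\leq dz(u)+\rho u$. Taking $q=z(u)$, we get $v\leq g(p_dq)$ and hence $z(v)\geq p_dq$. We have shown that
\begin{equation}\label{eq:os}
v\leq dz(u)+\rho u\quad\Longrightarrow\quad\rho\psi(u)\leq b(z(v)).
\end{equation}

{\em Step 4: Induction.} Define $\hat V_n(p,\lambda)=\max_{p\leq x\leq1}V_n(x,\lambda)$. As a function of $p$ it is concave, nonincreasing, at most $M$, and zero at $p=1$. Since $\hat V_n(p,\lambda)\leq g(x)$ for some $x\geq p$,
\begin{equation}\label{eq:zp}
z(\hat V_n(p,\lambda))\geq p .
\end{equation}
We prove that
\begin{equation}\label{eq:ind}
S_j^n(p,\lambda)\leq\psi(\hat V_n(p,\lambda))\quad\text{for all }j\geq1 .
\end{equation}
This is trivial for $n=0$. Assume it for $n-1$, and fix $(p,\lambda)$.

First suppose $q<1$. Put $f=\hat V_{n-1}(\cdot,\lambda^+)$ and $U(q)=\E_qf(p^+)$. The function $U$ is concave, being an integral of perspectives of $f$. Also $U\leq f$ by Jensen's inequality, and $U(0)=f(0)=\max f$. So $U$ is nonincreasing.

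Both $\psi(f(x))$ and $f(x)/(1-x)$ are nondecreasing in $x\in[0,1)$, the latter because $f$ is concave with $f(1)=0$. Chebyshev's association inequality therefore gives
\[
\E_2\psi(f(p^+))\cdot\E_2\frac{f(p^+)}{1-p^+}\leq\E_2\frac{f(p^+)\psi(f(p^+))}{1-p^+}.
\]
The density of $B_2$ with respect to $qB_1+(1-q)B_2$ is $(1-p^+)/(1-q)$, and $f(1)=0$. Multiplying by $1-q$ and using Step 2, we obtain
\[
U(q)\,\E_2\psi(f(p^+))\leq\E_q\bigl\{f(p^+)\psi(f(p^+))\bigr\}\leq U(q)\,\psi(U(q)).
\]
So $\E_2\psi(f(p^+))\leq\psi(U(q))$. This also holds if $U(q)=0$, since $\psi\leq\psi(0)$. By (\ref{eq:t3}), $T_j\leq\rho\psi(U(q))$ for $j\geq2$.

Let $v=\max_{p\leq x\leq1}C_n(x,\lambda)\leq M$, attained at $x=\tilde p$. Put $\tilde q=\tilde p+(1-\tilde p)h\geq q$ and $u=U(\tilde q)$. Then $u\leq f(\tilde q)$, so $z(u)\geq\tilde q$ by (\ref{eq:zp}). Hence
\[
v\leq d\tilde q+\rho u\leq dz(u)+\rho u .
\]
Since $U(q)\geq u$, (\ref{eq:os}) gives
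\begin{equation}\label{eq:tail}
T_j\leq b(z(v))
\end{equation}
for $j\geq2$.

Inequality (\ref{eq:tail}) also holds for $j=1$, including when $q=1$. This is clear if $T_1\leq\beta$. If $T_1>\beta\geq C_n$, then (\ref{eq:t1}) forces $c<T_1$, hence $h<1$ and $T_1\leq T_2$.

If $D_n>0$, then (\ref{eq:ind}) follows from (\ref{eq:tail}) and $v\geq\hat V_n(p,\lambda)$. If $D_n\leq0$, it follows from (\ref{eq:zp}). The induction is complete.

Finally, let $D_n<0$. Then $g(p)<v\leq\beta=g(0)$, so concavity of $g$ gives $z(v)<p$. By (\ref{eq:tail}), $T_j\leq b(p)$ for all $j$. This proves (\ref{eq:H}).

{\bf The optimal policy.} Assume (T), and define
\[
\R_1=\{\pi:\ \pi\lr\tilde\pi\text{ for some }\tilde\pi\text{ with }D(\tilde\pi)<0\}.
\]
This set is $\sigma$-compact and is a lower set for $\lr$. By Lemma~\ref{lem:tp2} and (\ref{eq:mon}), $D\leq0$ on $\R_1$. Clearly $D\geq0$ outside it. So the policy that stops exactly on $\R_1$ is optimal and MLR increasing.

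We have $e_1\in\R_1$ because $D(e_1)=-d$. Moving towards $e_1$ lowers a belief in the MLR order, and moving towards $e_X$ raises it. Also $e_1\lr\cdots\lr e_X$. Statements (i) and (ii) follow. \qed

\subsection{Proof of Theorem \ref{thm:conv}}\label{app:conv}

{\bf Case $d>\beta$.} Since (C1) fails, $\alpha>d$. Take $X=2$ with hazard rate $h$, and perfect observations $B_1=(1,0)$, $B_2=(0,1)$. Write functions of the belief in terms of $p$. For small $\eta>0$, choose $h\in(0,1)$ with $dh+\rho(1-h)\beta=\beta+\eta$. The equation $V(0)=\min\{\beta,\ dh+\rho(1-h)V(0)\}$ has the unique solution $V(0)=\beta$. Therefore
\[
D(p)=p\bigl(\alpha(1-p)-d\bigr)-\eta(1-p).
\]
For small $\eta$, this is negative at $p=0$ and positive at $p=(\alpha-d)/(2\alpha)$. So no optimal policy is monotone.

{\bf Case $d\leq\beta$.} Since (C1) fails, $d<\beta$ or $d=\beta<\alpha$. In both cases $p_d>0$ and $g>d$ on $(0,p_d)$. Consider the TP2 matrix and the beliefs
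\begin{equation}\label{eq:P}
P=\begin{bmatrix}1&0&0&0\\1&0&0&0\\ \epsilon&0&1-\epsilon&0\\0&0&1&0\end{bmatrix},\qquad
\pi^{s,q}=q\,(s,1-s,0,0)+(1-q)e_4 .
\end{equation}
For fixed $s$, these beliefs form a line through $e_4$ and increase in the MLR order as $q$ decreases. Here $\nu_0=sq$ and $\nu_0+\nu_1=q$, and $\lambda^+$ is geometric with rate $\epsilon$.

Take $B_1=B_2$ and $q>0$. The posteriors are then deterministic. As $\epsilon\to0$, the cost of stopping at time $k\geq1$ tends to $dq\sum_{i<k}\rho^i+\rho^kg(q)$, whose infimum over $k$ is $\Gamma(q)$. If $\rho<1$, the convergence is uniform in $k$. If $\rho=1$, the cost is at least $kdq$, so only finitely many $k$ matter. Hence
\[
D(\pi^{s,q})\to g(sq)-\Gamma(q).
\]
At $q=1$ this limit is $g(s)-d$, which is positive for $s\in(0,p_d)$. It remains to find such an $s$, and a $q\in(0,1)$, with $g(sq)<\Gamma(q)$.

If $M>\beta$, take $q$ to be a maximizer of $\Gamma$, and take $s$ small. Otherwise, since (C2) fails, $\rho(\alpha+\beta)>\beta+\alpha p_d^2$. For $q$ slightly below 1 we then have $\Gamma(q)=dq+\rho g(q)>g(p_dq)$, by (\ref{eq:id}). Take $s$ slightly below $p_d$. \qed

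{\em Remark}: The violations are strict. By Lemma~\ref{lem:vi}, they persist when $B_1,B_2$ are perturbed to distinct distributions with positive entries.

\subsection{Proofs of Corollaries \ref{cor:exact} and \ref{cor:alld}}\label{app:cor}

For Corollary~\ref{cor:exact}, (a) implies (b) by the last part of Appendix~\ref{app:main}, and (b) implies (c) by Theorem~\ref{thm:conv}. By Theorem~\ref{thm:main}, it remains to show that (C2) implies (K) outside (\ref{eq:gap}).

This is immediate if $\beta\leq\alpha$. If $\rho=1$, then (C2) forces $\alpha=0$. So we may assume $(1-\rho)\beta\geq\frac3{128}\rho\alpha$. Then (\ref{eq:K}) follows from (\ref{eq:id2}) and the identity
\[
q^2+\frac3{128}(1-q^2)-\frac q{4(1-q)}=\frac{(1-5q)^2(3-5q)}{128(1-q)},
\]
whose right side is non-negative on $[0,\frac12]$.

For Corollary~\ref{cor:alld}, sufficiency is (C3) with $\bar h=1$. For necessity we use Theorem~\ref{thm:conv}. If $\alpha>\beta$, both (C1) and (C2) fail for $d\in(\beta,\alpha)$. If $\alpha\leq\beta<\rho(\alpha+\beta)$, both fail for $d$ slightly below $\beta$, because $p_d\to0$ as $d\uparrow\beta$. \qed

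\subsection{Proof of Theorem \ref{thm:small}}\label{app:small}

Let $D^\epsilon(p)$ and $V^\epsilon(p)$ denote $D$ and $V$ when $\lambda$ is geometric with rate $\epsilon$. The next lemma uses the change of measure over a window that is familiar from lower bounds on detection delay \cite{Lai98}.

\begin{lemma}\label{lem:rare}
Let $\rho=1$ and $B_{1y}\leq LB_{2y}$ for all $y$, for some constant $L$. There is a $p_0>0$ such that, for each $p\in(0,p_0)$, $D^\epsilon(p)<0$ for all small $\epsilon$. If $\alpha=0$, one can take $p_0=1$.
\end{lemma}

{\em Proof}: Fix a positive integer $m\geq2(\alpha+\beta)/d$, and $\eta\in(0,1]$ with $\alpha\eta\leq d/4$. The posterior odds satisfy $\phi_{k+1}\leq L(\phi_k+\epsilon)/(1-\epsilon)$. So if $p$ and $\epsilon$ are small, then $p_k\leq\eta$ for all $k<m$. If $\alpha=0$ we take $\eta=1$, and this holds for every $p$.

Let $\tau\geq1$ have finite cost, and put $\Delta=\E\,\#\{1\leq k\leq\tau:k\geq\tau^0\}\geq p$. The gain of $\tau$ over immediate stopping is
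\[
\beta\,\P(1\leq\tau^0\leq\tau)+\alpha\bigl(p(1-p)-\E\{p_\tau(1-p_\tau)\}\bigr)-d\Delta .
\]
Let $\P_\infty$ be the law under which all observations have distribution $B_2$. Splitting according to whether $\tau\geq\tau^0+m$,
\[
\P(1\leq\tau^0\leq\tau)\leq\frac\Delta m+\sum_{k\geq1}\epsilon L^m\,\P_\infty(k\leq\tau<k+m)\leq\frac\Delta m+\epsilon mL^m .
\]
Also,
\[
\E\{p_\tau(1-p_\tau)\}=\E\{(1-p_\tau)I(\tau^0\leq\tau)\}\geq(1-\eta)\,\P(\tau^0=0,\ \tau<m)\geq(1-\eta)\Bigl(p-\frac\Delta m\Bigr).
\]
So the gain is at most
\[
\beta\epsilon mL^m+\alpha\eta p+\frac{(\alpha+\beta)\Delta}{m}-d\Delta\leq\beta\epsilon mL^m-\frac{dp}4 .
\]
This bound does not depend on $\tau$, and it is negative for small $\epsilon$. \qed

We now prove the theorem. As $\alpha\to0$, $p_d\to1-d$. Also $M\leq1$ for small $\alpha$, since $dq+\rho g(q)\leq1-q(1-d-\alpha)$. The second inequality of (C2) reads $\kappa\geq\rho-p_d^2$, and (\ref{eq:K}) reads $\kappa\geq\rho q/(4(1-q))-p_d^2q^2$. So (i) follows from Theorem~\ref{thm:main}. If $\kappa<1-(1-d)^2$, then (ii) follows from Theorem~\ref{thm:conv}.

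In the remaining case of (ii), there is a $q_0\in(0,\frac12)$ with
\begin{equation}\label{eq:q0}
\frac{\kappa}{q_0^2}+(1-d)^2<\frac1{4q_0(1-q_0)} .
\end{equation}
Take $B_1=(1-\xi,\xi)$ and $B_2=(r,1-r)$, where $r=q_0/(1-q_0)$. Put $\chi(q)=\E_1(1-p^+)$, so that $\E_q\{p^+(1-p^+)\}=q\chi(q)$. For $\xi=0$ we have $\chi(q)=(1-q)/(1-q+q/r)$, and $-\chi'(q_0)$ equals the right side of (\ref{eq:q0}). Fix $\xi>0$ so small that $B$ is TP2 and $-\chi'(q_0)$ still exceeds the left side.

Both posteriors $p^+$ that arise from $q_0$ lie in $(0,1)$. By Lemma~\ref{lem:rare}, we can fix $\epsilon$ so that $D^\epsilon<0$ at both of them when $\alpha=0$ and $\rho=1$. By Lemma~\ref{lem:vi}, the same is true of some $D^\epsilon_n$, which is jointly continuous and bounds $D^\epsilon$ from above. Hence $V^\epsilon(p^+)=g(p^+)$ for all $q$ near $q_0$ and all small $\alpha$.

In the model (\ref{eq:P}) we therefore have $D(\pi^{s,q})=qF(q,s)$, where
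\[
F(q,s)=\frac{\kappa\alpha}q+\rho-d-s+\alpha s-\alpha s^2q-\rho\alpha\chi(q).
\]
As $\alpha\to0$, $F(q_0,s)\to1-d-s$ uniformly in $s\in[0,1]$. So $F(q_0,\cdot)$ has a zero $s_\alpha$ with $s_\alpha\to1-d$. For small $\alpha$,
\[
\frac{\partial F}{\partial q}(q_0,s_\alpha)=\alpha\Bigl(-\frac\kappa{q_0^2}-s_\alpha^2-\rho\chi'(q_0)\Bigr)>0 .
\]
Thus $D$ passes from positive to negative as the belief moves towards $e_4$. This proves (ii).

For (iii), note that $\kappa<3/128$ is equivalent to $25\kappa+(1-\kappa)<25/16$. Choose $d$ with $(1-d)^2$ slightly larger than $1-\kappa$. Then (C2) holds for small $\alpha$, and (\ref{eq:q0}) holds with $q_0=1/5$. Since $(1-\rho)\beta/(\rho\alpha)\to\kappa$, no constant below $3/128$ can be used in (\ref{eq:gap}). \qed

\subsection{Proof of Theorem \ref{thm:ray}}\label{app:ray}

(i) Fix $\bar\pi$, and hence $\lambda$, and put $\phi=p/(1-p)$. By (\ref{eq:score}), $C=\inf\{pc+(1-p)T\}$, where the infimum is over stopping times $\tau\geq1$ and reported estimates. Here $c\geq d$ and $T$ are the expected costs given $\tau^0=0$ and $\tau^0\geq1$. Neither depends on $p$. Therefore
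\[
\frac{D}{1-p}=\Bigl[\beta+\frac{\alpha\phi}{1+\phi}-d\phi\Bigr]-\inf\{\phi(c-d)+T\}.
\]
The bracket is strictly decreasing in $\phi$ because $\alpha\leq d$, and it tends to $-\infty$. The infimum is non-negative and nondecreasing in $\phi$. So $D\leq0$ exactly on an interval $[p^*(\bar\pi),1]$ with $p^*(\bar\pi)<1$. By Lemma~\ref{lem:vi}, $D$ is continuous on $\Pi(X)$. Together with the strict monotonicity, this makes $p^*$ continuous.

(ii) Since $D(e_1)<0$, it suffices to find $p'<p''$ with $D(p')<0<D(p'')$. For $d>\beta$ this was done in Appendix~\ref{app:conv}. For $\rho=1$, choose $p''>0$ with $\alpha(1-p'')>d$, and let $B_1=(1-\xi,\xi)$ and $B_2=(\xi,1-\xi)$. The expected posterior variance after one observation is at most $\xi$. Stopping after that observation shows that
\[
\liminf_{\epsilon\to0}D^\epsilon(p'')\geq p''\bigl(\alpha(1-p'')-d\bigr)-\alpha\xi .
\]
Fix $\xi>0$ so that this is positive. Lemma~\ref{lem:rare} then gives $p'<p''$ with $D^\epsilon(p')<0$ for all small $\epsilon$. \qed

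\begin{thebibliography}{99}
\bibitem{Shi63} A.~N. Shiryaev, ``On optimum methods in quickest detection problems,'' {\em Theory Probab. Appl.}, vol.~8, pp.~22--46, 1963.
\bibitem{Kri11} V.~Krishnamurthy, ``Bayesian sequential detection with phase-distributed change time and nonlinear penalty -- a POMDP approach,'' arXiv:1011.5298; journal version in {\em IEEE Trans. Inf. Theory}, vol.~57, pp.~7096--7124, 2011.
\bibitem{Kri15} V.~Krishnamurthy, ``Structural results for partially observed Markov decision processes,'' arXiv:1512.03873, 2015.
\bibitem{Lov87} W.~S. Lovejoy, ``On the convexity of policy regions in partially observed systems,'' {\em Oper. Res.}, vol.~35, pp.~619--621, 1987.
\bibitem{BS06} E.~Bayraktar and S.~Sezer, ``Quickest detection for a Poisson process with a phase-type change-time distribution,'' arXiv:math/0611563, 2006.
\bibitem{Kri17} V.~Krishnamurthy, ``POMDP structural results for controlled sensing,'' arXiv:1701.00179, 2017.
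\bibitem{Kri22} V.~Krishnamurthy, ``Interval dominance based structural results for Markov decision process,'' arXiv:2203.10618, 2022.
\bibitem{EV17} E.~Ekstr\"om and J.~Vaicenavicius, ``Monotonicity and robustness in Wiener disorder detection,'' arXiv:1710.10821, 2017.
\bibitem{QS13} J.~K.-H. Quah and B.~Strulovici, ``Discounting, values, and decisions,'' {\em J. Polit. Econ.}, vol.~121, pp.~896--939, 2013.
\bibitem{Ber} D.~P. Bertsekas, {\em Dynamic Programming and Optimal Control}, vol.~II, 2nd ed., Athena Scientific.
\bibitem{Sav71} L.~J. Savage, ``Elicitation of personal probabilities and expectations,'' {\em J. Amer. Statist. Assoc.}, vol.~66, pp.~783--801, 1971.
\bibitem{Kar64} S.~Karlin, ``Total positivity, absorption probabilities and applications,'' {\em Trans. Amer. Math. Soc.}, vol.~111, pp.~33--107, 1964.
\bibitem{Lai98} T.~L. Lai, ``Information bounds and quick detection of parameter changes in stochastic systems,'' {\em IEEE Trans. Inf. Theory}, vol.~44, pp.~2917--2929, 1998.
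\end{thebibliography}

\end{document}
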